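\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\def\PP{{\mathbb P}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Branch-width of planar double covers]{An elementary proof of the Inkmann--Thomas theorem on planar double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inkmann and Thomas proved that the planar double cover of a minor-minimal
$k$-representative graph in the projective plane is minor-minimal of
branch-width $2k$. We give a short proof from first principles. Deleting or
contracting an edge of the cover brings the radius of its radial graph below
$2k$, because any two homotopically non-trivial closed curves in the
projective plane meet. A breadth-first search tree then yields the required
branch-decomposition. The lower bound is proved by a direct exchange argument.
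\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

We regard the projective plane $\PP$ as the quotient of the sphere by the
antipodal map, and write $x'$ for the antipodal image of a point or set $x$.
The {\em planar double cover} of a graph $H$ embedded in $\PP$ is the preimage
of $H$ in the sphere. Graphs are finite and may have loops and parallel edges,
and contracting a loop means deleting it. A closed curve in $\PP$ is
{\em essential} if it is not null-homotopic; equivalently, if it lifts to a
curve from some point $x$ to $x'$.

The graph $H$ is {\em $k$-representative} if every essential closed curve meets
it at least $k$ times. It is enough to test curves that meet $H$ only in
vertices; see~\cite{MohTho} for background. We call $H$ {\em minor-minimal
$k$-representative} if, in addition, it has no isolated vertex and deleting or
contracting any edge gives an embedding that is not $k$-representative.
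By a theorem of Randby~\cite{Ran}, these graphs can all be generated from a
projective grid by $\Delta Y$- and $Y\Delta$-exchanges.

For a graph $G$ and a set $X\subseteq E(G)$ let $\overline X=E(G)-X$. The
{\em order} $\ord(X)$ counts the vertices incident with an edge of $X$ and with
an edge of $\overline X$. A {\em branch-decomposition} of $G$ is a tree with all
degrees one or three whose leaves are labeled bijectively by $E(G)$. Each edge
of the tree splits $E(G)$ into two sets, which are said to be {\em displayed},
and the {\em width} is the largest order of a displayed set. The
{\em branch-width} of $G$ is the least width of a branch-decomposition, and is
$0$ when $G$ has fewer than two edges. It does not increase under taking
minors~\cite{RobSeyX}. Our purpose is to give a simpler proof of the following
result of Inkmann and Thomas~\cite{InkTho}, which also appears
in~\cite{InkPhD}.

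\begin{thm}
\label{main}
For every integer $k\ge1$, the planar double cover of a minor-minimal
$k$-representative graph in $\PP$ has branch-width exactly $2k$, and each of
its proper minors has branch-width at most $2k-1$.
\end{thm}

The original proof, the only earlier one that we know of, works with the
carving-width of the medial graph. It rests on two theorems of Seymour and
Thomas~\cite{SeyTho}, one relating branch-width to carving-width and the other
relating carving-width to antipodalities. For minimality it also invokes a
theorem of Lins~\cite{Lin}, which turns the medial graph into an arrangement of
pseudolines, and then sweeps that arrangement one crossing at a time.

We need none of these theorems and no sweeping. Beyond elementary facts about
embedded graphs, we use only that any two essential closed curves in $\PP$ meet.
The main new observation is Lemma~\ref{cross}: one application of this fact
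bounds the radius of the radial graph after a deletion or contraction. That the
radius bounds the branch-width is due to Tamaki~\cite{Tam}, who stated it for
$2$-connected graphs with distances measured from a face. We include a proof.

In the lower bound, the idea of using antipodal pairs as the obstruction comes
from~\cite{InkTho}. Declaring one side of each separation or short cycle to be
small is the idea behind the tangles and slopes of Robertson and
Seymour~\cite{RobSeyX,RobSeyXI}. The exchange in the proof of Lemma~\ref{three}
is modeled on the way bond carvings are obtained in~\cite{SeyTho}, but we
perform it on a single partition into three sets rather than on a whole
decomposition.

Section~\ref{sec:lower} introduces the radial graph and contains the lower
bound. The upper bound and the proof of Theorem~\ref{main} are in
Section~\ref{sec:upper}.

\section{Lower bound}
\label{sec:lower}

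Let $J$ be a graph with at least one edge, embedded in a surface so that every
face is an open disk. Its {\em radial graph} $R(J)$ has a {\em node} at each
vertex of $J$ and inside each face of $J$, and for each angle of $J$ an edge
joining the vertex and the face of that angle. Thus $R(J)$ is connected and
bipartite. Each face of $R(J)$ is a quadrangle containing exactly one edge $e$
of $J$; we call it a {\em tile} and identify it with $e$. Two opposite corners
of this tile are the ends of $e$, and the other two are the faces on either
side of $e$.

For $X\subseteq E(J)$, let $\partial X$ be the subgraph of $R(J)$ formed by the
edges that separate a tile of $X$ from a tile of $\overline X$. Every node of
$\partial X$ has positive even degree in it, and $\ord(X)$ is the number of
vertices of $J$ that belong to $\partial X$.

For the rest of this section let $k\ge2$, let $H$ be a connected
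$k$-representative graph in $\PP$, and let $G$ be its planar double cover. Then
the faces of $H$ are open disks, $G$ is connected, and we may take $R=R(G)$ to
be the lift of $R(H)$. Let $d$ denote distance in $R$; it is invariant under the
antipodal map. A path in $R$ from $x$ to $x'$ has even length, say $2m$, and
projects to an essential closed curve that meets $H$ just $m$ times. Hence
\begin{equation}
\label{far}
d(x,x')\ge 2k\quad\text{for every node $x$ of $R$.}
\end{equation}

Two tiles are {\em adjacent} if they share an edge of $R$, and we speak of
connected sets of tiles, components and adjacent sets accordingly. The set
$E(G)$ is connected, and if $U$ is a union of components of $X$, then
$\partial U\subseteq\partial X$. By the duality of cycles and bonds, a non-empty
proper subset $X$ of $E(G)$ and its complement are both connected if and only
if they are the two sides of a cycle of $R$, namely $\partial X$.

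A node {\em lies on} $X$ if it is a corner of a tile of $X$. We say that $X$ is
\begin{itemize}
\item {\em thin} if $\ord(X)<2k$;
\item {\em free} if there is no node $x$ such that $x$ and $x'$ both lie on $X$;
\item {\em small} if it is thin and all its components are free.
\end{itemize}
The empty set is small, and by~\eqref{far} so is every single tile.

\begin{lemma}
\label{either}
If $X\subseteq E(G)$ is thin, then $X$ or $\overline X$ is small.
\end{lemma}

\begin{proof}
We may assume that some component $U$ of $X$ is not free. It suffices to show
that every component $W$ of $\overline U$ is free. The set $\overline W$ is
connected, because every component of $\overline U$ is adjacent to $U$. So
$C=\partial W$ is a cycle. Since $C\subseteq\partial U\subseteq\partial X$, it
has length less than $4k$, and hence $C\cap C'=\emptyset$ by~\eqref{far}.

Let $\Delta$ be the closed disk bounded by $C$ that is disjoint from $C'$. If
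$\Delta$ met $\Delta'$, then it would lie in the interior of $\Delta'$. Applying
the antipodal map, $\Delta'$ would lie in the interior of $\Delta$, which is
absurd. So the tiles in $\Delta$ form a free set. This set is not $\overline W$,
which includes $U$, and so it is $W$.
\end{proof}

\begin{lemma}
\label{three}
The set $E(G)$ is not the union of three pairwise disjoint small sets.
\end{lemma}

\begin{proof}
Suppose that $A_1,A_2,A_3$ are three such sets, some possibly empty. Call their
components {\em pieces}, and choose the sets so that the number of pieces is
minimum.

\medskip\noindent
(1) {\em No small union of pieces includes both some $A_i$ and two adjacent
pieces.}
\medskip

Indeed, if $X\supseteq A_1$ were such a union, then $X$, $A_2-X$ and $A_3-X$
would be small and would have fewer pieces.

\medskip\noindent
(2) {\em Each $\overline{A_i}$ is connected and is not small.}
\medskip

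Suppose that $\overline{A_1}$ is small. The triple
$A_1,\overline{A_1},\emptyset$ has no more pieces than ours, so we may assume
that $A_3=\emptyset$. Now every union of pieces is thin, its boundary being
contained in $\partial A_1$. By (1) and Lemma~\ref{either} there are no two
disjoint pairs of adjacent pieces. The adjacency graph of the pieces is
connected and bipartite, and hence it is a star. Let $P$ be its center. The set
$P'$ is connected and disjoint from $P$, and so it is contained in a single
piece $Q$ adjacent to $P$. If $x$ lies on both $P$ and $Q$, then $x$ and $x'$
both lie on $Q$, a contradiction.

Thus $\overline{A_1}$ has a component $U$ that is not free. By
Lemma~\ref{either} the set $\overline U\supseteq A_1$ is small. Any other
component of $\overline{A_1}$ would be contained in $\overline U$ and adjacent
to $A_1$, contrary to (1). So $\overline{A_1}=U$, and (2) follows by symmetry.

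\medskip\noindent
(3) {\em Each $A_i$ is a single piece.}
\medskip

No $A_i$ is empty, by (2). Suppose that $A_1$ has at least two pieces. Every
cycle of $\partial A_1$ has the connected set $\overline{A_1}$ on one side, and
so its other side is a piece of $A_1$. Hence these cycles are pairwise
edge-disjoint, and as all degrees in $\partial A_1$ are even, they are its
blocks. Let $D$ be the piece bounded by an end-block, and let $F=A_1-D$. Then at
most one node lies on both $D$ and $F$. We claim that
\[
\ord(A_2\cup D)+\ord(A_3\cup D)\le \ord(A_2)+\ord(A_3)+1.
\]
A vertex of $G$ that does not lie on $D$ contributes equally to the two sums of
orders. So does a vertex that does not lie on $F$, because by complementation
the left side equals $\ord(A_3\cup F)+\ord(A_2\cup F)$. A vertex that lies on
both $D$ and $F$ belongs to $\partial A_1\subseteq\partial A_2\cup\partial A_3$,
so it contributes at least one on the right and at most two on the left. This
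proves the claim.

The right side is at most $4k-1$, so by symmetry we may assume that $A_2\cup D$
is thin. By Lemma~\ref{either}, one of $A_2\cup D$ and $A_3\cup F$ is small.
Now $D$ is not adjacent to $F$, while $\overline{A_3}$ and $\overline{A_2}$ are
connected. Therefore $D$ is adjacent to $A_2$, and $F$ is adjacent to $A_3$. In
either case (1) is violated. This proves (3).

\medskip
By (2) and (3) the sets $A_1,A_2,A_3$ are free and pairwise adjacent, and
$\partial A_1$ is a cycle. Some edges of this cycle border on $A_2$ and the
others on $A_3$, so some node $x$ lies on all three sets. But $x'$ lies on one
of them, a contradiction.
\end{proof}

\begin{thm}
\label{lower}
Let $k\ge2$ be an integer, and let $H$ be a connected $k$-representative graph
in $\PP$. Then its planar double cover $G$ has branch-width at least $2k$.
\end{thm}

\begin{proof}
Suppose that $G$ has a branch-decomposition in which every displayed set is
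thin. The complement of a single tile is displayed, and by Lemma~\ref{three} it
is not small. Let $X$ be a minimal displayed set that is not small. It is not a
single tile, so it is the disjoint union of two smaller displayed sets. These
are small, and so is $\overline X$ by Lemma~\ref{either}, contrary to
Lemma~\ref{three}.
\end{proof}

\section{Upper bound}
\label{sec:upper}

We begin with the bound of Tamaki~\cite{Tam}, in the form in which we need it.

\begin{lemma}
\label{radius}
Let $\rho\ge2$ be an integer, and let $J$ be a connected plane graph with at
least two edges. If some node $r$ of $R(J)$ is within distance $\rho$ of every
node, then $J$ has branch-width at most $\rho$.
\end{lemma}

\begin{proof}
Let $S$ be a breadth-first search tree of $R(J)$ rooted at $r$, and let $S_x$ be
its path from $x$ to $r$. Since $R(J)$ is bipartite, one of its two color
classes consists of nodes within distance $\rho-1$ of $r$. In each tile draw the
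diagonal joining the two corners in that class. This gives a triangulation
$R^+$ of the sphere, and the duals of the edges of $R^+$ not in $S$ form a
spanning tree $T$ of its dual graph. The tree $T$ has maximum degree at most
three and contains the dual of every diagonal. For each tile $e$, subdivide the
edge of $T$ dual to the diagonal of $e$, and join the new vertex to a new leaf
labeled $e$.

Each edge of the resulting tree splits $E(J)$ into two sets $X$ and
$\overline X$. We show that $\ord(X)\le\rho$. This is clear for an edge at a
labeled leaf. Any other edge comes from an edge $g=xy$ of $R^+$ not in $S$, and
the dual of $g$ splits $T$ into the two sides of the cycle in
$S_x\cup S_y\cup\{g\}$. If $g$ is an edge of $R(J)$, then $\partial X$ is this
cycle, and it has at most $(\rho-1)+\rho+1$ edges. If $g$ is the diagonal of a
tile $e$, then $e$ is the only tile that the cycle cuts in two. In that case
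$\partial X$ is contained in the union of $S_x$, $S_y$ and two sides of $e$, and
it has at most $2(\rho-1)+2$ edges. Either way $\partial X$ has at most $2\rho$
edges. Each of them has exactly one end in $V(J)$, and each node of $\partial X$
has degree at least two, so $\ord(X)\le\rho$.

Repeatedly deleting unlabeled leaves, and then suppressing the vertices of
degree two, gives a branch-decomposition of width at most $\rho$.
\end{proof}

Now let $k\ge2$, and let $H$ be minor-minimal $k$-representative. Then $H$ is
connected. For $H$ contains an essential cycle, the faces of the component
containing that cycle are open disks, and a closed curve can be rerouted inside
these disks to avoid all other components; so that component is already
$k$-representative. Let $G$, $R$ and $d$ be as in Section~\ref{sec:lower}.
Minimality is used further only through the next lemma.

\begin{lemma}
\label{short}
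Let $e\in E(G)$. Let $a,c$ be the faces on the two sides of $e$, or let $e$ be a
non-loop edge with ends $a,c$. Then $d(c,a')\le 2k-2$.
\end{lemma}

\begin{proof}
Let $h$ be the projection of $e$, and let $H_1$ be $H\backslash h$ in the first
case and $H/h$ in the second. In the second case $h$ is not a loop,
by~\eqref{far}. Some essential closed curve meets $H_1$ at most $k-1$ times, and
only in vertices. Add to $R(H)$ the projection $\delta$ of the diagonal $ac$ of
the tile $e$; it crosses $h$ in the first case and runs along $h$ in the second.
The curve is homotopic to a closed walk in $R(H)+\delta$ that uses two edges of
$R(H)$ for each passage through a vertex of $H_1$, and otherwise uses only
$\delta$. Hence $R(H)+\delta$ has an essential cycle with at most $2k-2$ edges
other than $\delta$. This cycle contains $\delta$, because $H$ is
$k$-representative. It therefore lifts to the diagonal $ac$ followed by a path
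in $R$ from $c$ to $a'$ of length at most $2k-2$.
\end{proof}

\begin{lemma}
\label{cross}
Let $a,c$ be as in Lemma~\ref{short}. Then every node $x$ of $R$ satisfies
\[
d(x,a)+d(x,c)\le 4k-2.
\]
\end{lemma}

\begin{proof}
Take a tile with corner $x$, and let $f,g$ be its two corners that are faces of
$G$. Then $d(x,f)+d(x,g)\le2$, and so by Lemma~\ref{short}
\[
d(x,x')\le d(x,f)+d(f,g')+d(g',x')\le 2k.
\]
Let $Q$ be a shortest path in $R$ from $x$ to $x'$, and let $P$ be a shortest
path from $c$ to $a'$. The path $Q$ projects to an essential closed curve, and
so does the diagonal $ac$ followed by $P$. These two curves meet. As the
interior of the diagonal is disjoint from $R$, there is a node $y$ of $P$ such
that $y$ or $y'$ belongs to $Q$. By antipodal symmetry, the lengths of $Q$ and
$P$ give
\[
d(x,y)+d(x,y')\le 2k\qquad\text{and}\qquad d(y,c)+d(y',a)\le 2k-2.
\]
Adding these and applying the triangle inequality proves the lemma.
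\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H$ be minor-minimal $k$-representative, with planar double cover $G$. If
$k=1$, then $H$ is a single essential loop and $G$ is a cycle of length two, for
which the theorem is clear. So let $k\ge2$. By Theorem~\ref{lower} the
branch-width of $G$ is at least $2k$; in particular, $G$ has more than two
edges.

Let $G_1$ be obtained from $G$ by deleting an edge $e$ or by contracting a
non-loop edge $e$. Let $a,c$ be the faces on the two sides of $e$ in the first
case, and the ends of $e$ in the second. By~\eqref{far} and Lemma~\ref{short} we
have $a\ne c$. Thus a deleted edge is not a cut edge, and $G_1$ is connected.
The nodes of $R(G_1)$ are those of $R$ with $a$ and $c$ merged into one node
$r$, and adjacent nodes remain adjacent. By Lemma~\ref{cross} every node of
$R(G_1)$ is within distance $2k-1$ of $r$, and so $G_1$ has branch-width at most
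$2k-1$ by Lemma~\ref{radius}. Since $G$ has no isolated vertex, every proper
minor of $G$ is a minor of some such $G_1$.

Finally, $d(a,c)\le2$, so Lemma~\ref{cross} also gives $d(x,a)\le2k$ for every
node $x$ of $R$. By Lemma~\ref{radius} the branch-width of $G$ is at most $2k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{InkPhD} T.~Inkmann,
Tree-based decompositions of graphs on surfaces and applications to the
Traveling Salesman Problem,
Ph.D.\ Dissertation, Georgia Institute of Technology, 2008.

\bibitem{InkTho} T.~Inkmann and R.~Thomas,
Minor-minimal planar graphs of even branch-width,
{\it Combin.\ Probab.\ Comput.} {\bf 20} (2011), 73--82; arXiv:1007.0373.

\bibitem{Lin} S.~Lins,
A minimax theorem on circuits in projective graphs,
{\it J.~Combin.\ Theory Ser.\ B} {\bf 30} (1981), 253--262.

\bibitem{MohTho} B.~Mohar and C.~Thomassen,
Graphs on surfaces,
Johns Hopkins University Press, Baltimore, MD, 2001.

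\bibitem{Ran} S.~P.~Randby,
Minimal embeddings in the projective plane,
{\it J.~Graph Theory} {\bf 25} (1997), 153--164.

\bibitem{RobSeyX} N.~Robertson and P.~D.~Seymour,
Graph Minors X. Obstructions to tree-decomposition,
{\it J.~Combin.\ Theory Ser.\ B} {\bf 52} (1991), 153--190.

\bibitem{RobSeyXI} N.~Robertson and P.~D.~Seymour,
Graph Minors XI. Circuits on a surface,
{\it J.~Combin.\ Theory Ser.\ B} {\bf 60} (1994), 72--106.

\bibitem{SeyTho} P.~D.~Seymour and R.~Thomas,
Call routing and the ratcatcher,
{\it Combinatorica} {\bf 14} (1994), 217--241.

\bibitem{Tam} H.~Tamaki,
A linear time heuristic for the branch-decomposition of planar graphs,
Research Report MPI-I-2003-1-010, Max-Planck-Institut f\"ur Informatik, 2003.

\end{thebibliography}

\end{document}
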